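\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oc}{\overline{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The centre of the restricted rational Cherednik algebra:\\ a short proof and a correction}
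\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hird's description of the centre of $\oH_{\oc}(S_n\wr\Z/\ell\Z)$. His presentation of the endomorphism rings of baby Verma modules follows, for all $\ell$ at once, from one determinant identity and a comparison of Hilbert series. The factorisation of the centre follows from a dimension count. It holds for graded vector spaces, and for algebras after passing to an associated graded. We show by example that it fails for the algebras themselves, and that the rule identifying the negative factor must be corrected if it is to respect multiplication.
\end{abstract}
\maketitle

\section{Introduction}

A rational Cherednik algebra at $t=0$ has a finite dimensional quotient $\oH$, called restricted. When the Calogero--Moser space is smooth, each block of $\oH$ is a matrix algebra over its centre, so the centre determines $\oH$. We consider the group $S_n\wr\Z/\ell\Z$ and the parameter $\oc$ of \cite{Hird}, recalled in Section~3. For $\ell=1$ this is the symmetric group with any non-zero parameter.

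The blocks are labelled by the $\ell$-multipartitions $\ul=(\lambda^0,\dots,\lambda^{\ell-1})$ of $n$. Each contains one baby Verma module and one opposite baby Verma module, with endomorphism rings $A(\ul)^+$ and $A(\ul)^-$. The main theorem of Hird \cite[Theorem 9.2]{Hird} makes three assertions. It gives generators and relations for $A(\ul)^+$. It identifies $A(\ul)^-$, after reversing the grading, with $A(\ul^\star)^+$, where
\[
\ul^\star=((\lambda^1)^T,\dots,(\lambda^{\ell-1})^T,(\lambda^0)^T).
\]
Finally, it identifies the centre with $\bigoplus A(\ul)^-\otimes A(\ul)^+$. We prove it in the following form.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $n,\ell\geq1$.
\begin{enumerate}
\item If $\lambda\vdash n\ell$ has trivial $\ell$-core and $\ell$-quotient $\ul$, then $A(\ul)^+$ is isomorphic to the graded algebra $\C[D^\ell_\lambda]/I_\lambda$ of Definition~\ref{def}.
\item With its grading reversed, $A(\ul)^-$ is isomorphic to $A(\ul)^+$ as a graded algebra. It is isomorphic to $A(\ul^\star)^+$ as a graded vector space, and as a graded algebra if $\ell\leq2$.
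\item There is an isomorphism of graded vector spaces
\[
Z(\oH)\cong\bigoplus_{\ul}A(\ul)^-\otimes A(\ul)^+ .
\]
As a graded algebra, the right hand side is $\gr Z(\oH)$ for a canonical filtration by graded ideals.
\end{enumerate}
\end{thm}

The statement of \cite[Theorem 9.2]{Hird} does not name the structure preserved by its second and third isomorphisms. If they are read as isomorphisms of graded vector spaces, Theorem~\ref{intro} contains the whole of it. \emph{If they are read as isomorphisms of graded algebras, which is the natural reading, both are false in general.} Example~\ref{ex1} shows that the two sides of (3) are non-isomorphic algebras for $S_6$. Hird quotes this factorisation from Bellamy and Thiel \cite[Theorem 8.14]{BT}, so the example applies equally to that result in the form quoted. Example~\ref{ex2} shows that the assertion about $\ul^\star$ fails for graded algebras when $\ell=3$. Thus the qualifications in (2) and (3) cannot be dropped. We do not give generators and relations for the blocks whose centre fails to factorise.

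The proof of (1) in \cite{Hird} passes through geometry. The Calogero--Moser space of the wreath product is embedded in that of $S_{n\ell}$ by a theorem of Bonnaf\'e and Maksimau \cite{BM}. Supports of Verma modules are identified with attracting sets, the embedding is compared with the maps to $\h/W$, and Bellamy's theorem \cite{BelSch} identifies the supports for $S_{n\ell}$ with Schubert cells. We use none of these steps, nor the isomorphism with a quiver variety, nor \cite{BT}. What the proof needs about Cherednik algebras is listed in (F1)--(F3) of Section~3.

Instead we work inside one Verma module, with endomorphism ring $E$. The generators $x_1,y_1$ give matrices $X,Y$ over $E$ with $1+[Y,X]$ of rank one, as in Etingof and Ginzburg \cite[\S11]{EG}. Section~4 shows by linear algebra that $\det(u-X)$ is then a Wronskian of polynomials over $E$. Section~5 shows, by comparing Hilbert series, that their coefficients freely generate $E$. This gives (1). Part (3) is proved independently in Section~3.

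The link between such matrices and Wronskians is due to Wilson \cite{Wil}. Proposition~\ref{wronski} is a version over a graded ring of the nilpotent case of his correspondence, and its proof was suggested by his formula for the Baker function. Concluding from an injection and equal Hilbert series is the method Mukhin, Tarasov and Varchenko \cite{MTV} use for Bethe algebras. Formula \eqref{contents} is equivalent to Prze\'zdziecki's higher-level $q$-hook formula \cite{Prz}. He deduces it from a matching of torus fixed points, whereas we prove it directly and use it in place of that matching.

\section{Partitions and the relations}

Put $N=n\ell$. For $\lambda\vdash N$ let $D_\lambda$ be its Young diagram and $h(i,j)$ the hook length of the cell $(i,j)$. Set $d_i=\lambda_i+N-i$ for $1\leq i\leq N$, and let $g_1<g_2<\cdots$ be the remaining non-negative integers. We recall some standard facts from \cite[I.1]{Mac}. We have $(i,j)\in D_\lambda$ exactly when $g_j<d_i$, and then $h(i,j)=d_i-g_j$. The partition $\lambda$ with trivial $\ell$-core and $\ell$-quotient $\ul$ is determined by
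\begin{equation}\label{abacus}
\{d_1,\dots,d_N\}=\{k+\ell(\lambda^k_i+n-i)\mid 0\leq k<\ell,\ 1\leq i\leq n\}.
\end{equation}
For this $\lambda$, the set $D_\lambda^\ell$ of cells with hook length divisible by $\ell$ has $n$ elements. Their hook lengths are $\ell$ times those of $\lambda^0,\dots,\lambda^{\ell-1}$. The transpose $\lambda^T$ has trivial $\ell$-core and $\ell$-quotient
\[
\ul^T:=((\lambda^{\ell-1})^T,\dots,(\lambda^1)^T,(\lambda^0)^T).
\]
The following is the presentation in \cite[Theorem 8.2]{Hird}.

\begin{defn}\label{def}
Let $\C[D^\ell_\lambda]$ be the polynomial ring with a variable $\square_{i,j}$ of degree $h(i,j)$ for each $(i,j)\in D^\ell_\lambda$. Suppose that no two cells of $S\subset D_\lambda^\ell$ share a row or a column. Put $m_i(S)=d_i-h(i,j)$ if $(i,j)\in S$, and $m_i(S)=d_i$ if $S$ does not meet row $i$. Define
\[
r_{s\ell}=\sum_S\ \prod_{1\leq i<i'\leq N}\bigl(m_i(S)-m_{i'}(S)\bigr)\prod_{(i,j)\in S}\square_{i,j},
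\]
summed over those $S$ whose hook lengths add up to $s\ell$. Let $I_\lambda=(r_\ell,r_{2\ell},\dots,r_{n\ell})$.
\end{defn}

Write $\Wr(f_1,\dots,f_N)=\det(f_j^{(i-1)})$ for the Wronskian of polynomials in $u$.

\begin{lem}\label{expand}
If $f_i=u^{d_i}+\sum_{j:(i,j)\in D_\lambda^\ell}\square_{i,j}u^{g_j}$, then $\Wr(f_1,\dots,f_N)=\pm\sum_{s=0}^nr_{s\ell}u^{N-s\ell}$.
\end{lem}
\begin{proof}
Expand by multilinearity, using $\Wr(u^{m_1},\dots,u^{m_N})=\prod_{i<i'}(m_{i'}-m_i)\,u^{\sum m_i-\binom N2}$. Two cells in the same column give equal exponents, and hence a zero term.
\end{proof}

For a partition $\mu$ with at most $m$ parts, put $C_\mu(q)=\sum_{(i,j)\in D_\mu}q^{j-i}$. Summing along rows gives
\begin{equation}\label{rows}
q^{m-1}(q-1)C_\mu(q)=\sum_{i=1}^m\bigl(q^{\mu_i+m-i}-q^{m-i}\bigr).
\end{equation}
Apply this to $\lambda$ with $m=N$ and to each $\lambda^k$ with $m=n$. Comparing the results by \eqref{abacus} and replacing $q$ by $q^{-1}$, we get
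\begin{equation}\label{quotient}
C_\lambda(q^{-1})=\frac{1-q^\ell}{1-q}\sum_{k=0}^{\ell-1}q^{-k}C_{\lambda^k}(q^{-\ell}).
\end{equation}
Let $s_\mu(t)$ denote the Schur function evaluated at $1,t,t^2,\dots$. It equals $\prod_{(i,j)\in D_\mu}(1-t^{h(i,j)})^{-1}$ times a power of $t$ \cite[I.3, Example 2]{Mac}. We include a proof of Kerov's $q$-hook formula \cite{Ker}.

\begin{lem}\label{kerov}
We have $\sum_\nu s_\nu(t)/s_\mu(t)=(1-t)C_\mu(t)$, where $\nu$ runs over the partitions obtained from $\mu$ by removing one cell.
\end{lem}
\begin{proof}
The complete symmetric functions $\mathsf h_k$ at $1,t,t^2,\dots$ satisfy $t^k\mathsf h_k=\mathsf h_k-\mathsf h_{k-1}$ for all $k\in\Z$. Let $v_j$ be the column $(\mathsf h_{\mu_i-i+j})_{i=1}^m$. The Jacobi--Trudi formula gives $s_\mu=\det(v_1,\dots,v_m)$ and $\sum_\nu s_\nu=s_{\mu/(1)}=\det(v_0,v_2,\dots,v_m)$. The matrix $\mathrm{diag}(t^{\mu_i-i+1})$ sends $v_j$ to $t^{1-j}(v_j-v_{j-1})$. Computing its trace in the basis $v_1,\dots,v_m$, by Cramer's rule, gives
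\[
\sum_it^{\mu_i-i+1}=\sum_jt^{1-j}-s_{\mu/(1)}(t)/s_\mu(t).
\]
Now use \eqref{rows}.
\end{proof}

\section{The blocks and their centres}

Let $\zeta$ be a primitive $\ell$th root of unity. The group $W=S_n\wr\Z/\ell\Z$ acts on $\h$, with basis $y_1,\dots,y_n$ and dual basis $x_1,\dots,x_n$. Its reflections are the $\gamma_i^k$ with $0<k<\ell$, where $\gamma_i$ multiplies $y_i$ by $\zeta$, and the involutions $s_{ij}^{(k)}$ exchanging $y_i$ and $\zeta^ky_j$. The irreducible representation $\ul$ is induced from $\prod_kS_{|\lambda^k|}\wr\Z/\ell\Z$. Here the $k$th factor acts on the Specht module of $\lambda^k$, with its $\gamma_i$ acting by $\zeta^k$.

The rational Cherednik algebra $H$ is generated by $\C[\h]\rtimes W$ and $\C[\h^*]\rtimes W$, subject to
$[y,x]=\sum_sc(s)\langle s(y)-y,x\rangle s$ for $y\in\h$ and $x\in\h^*$. The sum is over reflections, and the normalisation is that of \cite{BM}. In this normalisation, the parameter $\oc$ of \cite[\S5]{Hird} is given, for some $a\neq0$, by
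\[
\oc(s_{ij}^{(k)})=\ell a,\qquad \oc(\gamma_i^k)=\sum_{j=1}^{\ell}\zeta^{k(j-1)}\kappa_j=\frac{\ell a}{\zeta^k-1},\qquad\text{where }\kappa_j=a\Bigl(j-1-\frac{\ell-1}2\Bigr).
\]
Rescaling the $y_i$, we may take $\ell a=1$. The relations become
\begin{equation}\label{relations}
[y_i,x_j]=\sum_{k=0}^{\ell-1}\zeta^ks_{ij}^{(k)}\quad(i\neq j),\qquad
1+[y_i,x_i]=\sum_{k=0}^{\ell-1}\Bigl(\gamma_i^k-\sum_{j\neq i}s_{ij}^{(k)}\Bigr).
\end{equation}
Grade $H$ by $\deg x_i=1$, $\deg y_i=-1$ and $\deg W=0$, and let $Z$ be its centre. Let $R=\C[\h]^W\otimes\C[\h^*]^W$, with augmentation ideal $R_+$, so that $\oH=H/R_+H$. The Verma module is $M(\ul)=H\otimes_{\C[\h^*]\rtimes W}\ul$, where the $y_i$ kill $\ul$. The baby Verma module is $\Delta(\ul)=M(\ul)/R_+M(\ul)$. Exchanging the roles of $x$ and $y$ defines the opposite baby Verma modules $\Delta^-(\ul)$. We use the following facts.
\begin{enumerate}
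\item[(F1)] Multiplication gives $H\cong\C[\h]\otimes\C W\otimes\C[\h^*]$. The centre $Z$ contains $R$ and is free of rank $|W|$ over it \cite[Theorem 1.3, Proposition 4.15]{EG}, \cite[Proposition 3.6]{Baby}.
\item[(F2)] Each $\Delta(\ul)$ has a simple graded head $L(\ul)$, and these list the simple $\oH$-modules without repetition \cite[Proposition 4.3]{Baby}. The same holds for the $\Delta^-(\ul)$.
\item[(F3)] If $Z$ is regular, then $H$ is an Azumaya algebra over $Z$, and every simple $H$-module is the regular representation of $W$ \cite[Theorem 1.7]{EG}.
\end{enumerate}
Regularity of $Z$ is the standing hypothesis of \cite{Hird}. It holds for $\oc$ by the criterion of \cite[Lemma 4.3]{Gor}, because $\ell a\neq0$ and no $\kappa_i-\kappa_j$ with $i\neq j$ is an integer multiple of $\ell a$.

By (F3), $Z(\oH)=Z/R_+Z$, and its maximal ideals correspond to the simple $\oH$-modules. Hence
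\begin{equation}\label{blocks}
Z(\oH)=\bigoplus_{\ul}A(\ul),\qquad\sum_{\ul}\dim A(\ul)=|W|,
\end{equation}
where $A(\ul)$ is the graded local algebra acting non-trivially on $L(\ul)$. As in \cite{Hird}, set $A(\ul)^+=\End_H\Delta(\ul)$, and let $A(\ul)^-$ be the endomorphism ring of the opposite baby Verma module with head $L(\ul)$.

Let $\varepsilon(g)$ be the sign of the permutation underlying $g\in W$, and put $e=|W|^{-1}\sum_g\varepsilon(g)g$. By (F3), $e$ has rank one on every simple module. So $HeH=H$ and $eHe\cong Z$. Thus $M\mapsto eM$ is an equivalence from $H$-modules to $Z$-modules, compatible with gradings, with inverse $He\otimes_Z-$. The next lemma is essentially contained in \cite{BelEnd}.

\begin{lem}\label{cyclic}
Let $M=M(\ul)$ and $E=\End_HM$. Then $E$ is a non-negatively graded quotient of $Z$ with $E_0=\C$, and $eM\cong E$ up to a shift. Moreover $A(\ul)^+=E/\C[\h]^W_+E$, and this has dimension $\dim\ul$.
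\end{lem}
\begin{proof}
The module $M=\C[\h]\otimes\ul$ is generated by $M_0=\ul$, which is irreducible. So $E_{<0}=0$ and $E_0=\C$. Also every proper graded submodule lies in $M_{>0}$, so the sum of all proper graded submodules is proper. The same is then true of $eM$, and any homogeneous element outside that sum generates $eM$. Therefore $E=\End_Z(eM)$ is a quotient of $Z$, isomorphic to $eM$.

It follows that $e\Delta(\ul)\cong E/R_+E$, so $A(\ul)^+=E/R_+E$. The elements of $\C[\h^*]^W_+$ vanish in $E$ by degree. Finally, $\dim e\Delta(\ul)=\dim\ul$ because the coinvariant algebra is the regular representation.
\end{proof}

The relations \eqref{relations} are preserved by the map of \cite[Theorem 3.3]{Hird},
\[
\phi:\quad x_i\mapsto y_i,\quad y_i\mapsto-x_i,\quad\gamma_i\mapsto\gamma_i^{-1},\quad s_{ij}^{(k)}\mapsto s_{ij}^{(-k)}=s_{ji}^{(k)}.
\]
So $\phi$ is an automorphism of $H$. It reverses the grading and exchanges the two kinds of baby Verma module.

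\begin{lem}\label{fourier}
Twisting by $\phi$ takes $L(\ul)$ to $L(\ul^T)$ and gives a degree-reversing isomorphism of algebras $A(\ul)^-\cong A(\ul^T)^+$.
\end{lem}
\begin{proof}
The module $L(\ul)$ is the head of $\Delta^-(\mu)$, where $\mu$ is its piece of top degree. By \eqref{blocks}, every composition factor of $\Delta(\ul)$ is $L(\ul)$. So $\mu$ is also the top piece of $\Delta(\ul)$, namely $\det_\h\otimes\ul$. Tensoring with $\det_\h$ transposes $\lambda^k$ and moves it to position $k+1$. Twisting by $\phi$ then moves it to position $-k-1$ modulo $\ell$. Hence $\phi$ takes $\Delta^-(\mu)$ to $\Delta(\ul^T)$.
\end{proof}

\begin{lem}\label{quotients}
Put $A=A(\ul)$. Then $A(\ul)^+=A/AA_{<0}$ and $A(\ul)^-=A/AA_{>0}$.
\end{lem}
\begin{proof}
By Lemma~\ref{cyclic}, $B=A/AA_{<0}$ maps onto $A(\ul)^+$. The $\oH$-module $P=He\otimes_ZB$ has simple head $L(\ul)$. Grade $P$ so that this head starts in degree $0$. Since $B_{<0}=0$, all graded composition factors of $P$ are non-negative shifts of the head, and so $P_{<0}=0$. A copy of $\ul$ in $P_0$ lifting $L(\ul)_0$ is therefore killed by the $y_i$, and it generates $P$. Thus $\Delta(\ul)$ maps onto $P$, and $\dim B=\dim eP\leq\dim A(\ul)^+$. This proves the first equality, and $\phi$ gives the second.
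\end{proof}

\begin{prop}\label{gr}
Filter $A=A(\ul)$ by the ideals $F^k=AA_{\leq-k}$, $k\geq0$. Then multiplication is an isomorphism of graded algebras $A(\ul)^-\otimes A(\ul)^+\to\gr A$, where $\gr A$ inherits its grading from that of $A$.
\end{prop}
\begin{proof}
By Lemma~\ref{quotients} we have $F^0/F^1=A(\ul)^+$ and
\[
A(\ul)^-=\bigoplus_{k\geq0}\Bigl(A_{-k}\Big/\sum_{j>0}A_{-k-j}A_j\Bigr).
\]
Since $A_{-k-j}A_j\subset F^{k+1}$, the maps $A_{-k}\to F^k/F^{k+1}$ define a homomorphism $A(\ul)^-\to\gr A$. As $F^k=AA_{-k}+F^{k+1}$, the multiplication map is onto. Its source has dimension $(\dim\ul)^2$ by Lemmas~\ref{cyclic} and~\ref{fourier}. These numbers add up to $|W|$, so by \eqref{blocks} the map is bijective for every $\ul$.
\end{proof}

\section{The characteristic polynomial as a Wronskian}

This section uses only linear algebra. Let $E$ be a commutative, non-negatively graded algebra with $E_0=\C$. Recall that finitely generated graded projective $E$-modules have homogeneous bases. We give $u$ degree $1$.

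\begin{prop}\label{wronski}
Let $\lambda\vdash N$, and let $U$ be a free $E$-module with a homogeneous basis whose degrees have generating function $C_\lambda(q)$. Let $X,Y\in\End_EU$ have degrees $1$ and $-1$. Suppose that
\[
1+[Y,X]=vw
\]
for some $v\in U$ and $w\in\Hom_E(U,E)$ of degree $0$. Then there are $f_{i,j}\in E_{h(i,j)}$, for $(i,j)\in D_\lambda$, such that the Wronskian of the polynomials
\[
f_i=u^{d_i}+\sum_{j=1}^{\lambda_i}f_{i,j}u^{g_j},\qquad1\leq i\leq N,
\]
is a non-zero complex multiple of $\det(u-X)$.
\end{prop}
\begin{proof}
The non-leading coefficients of the characteristic polynomial of $Y$ have negative degree, so they vanish. Hence $Y^N=0$ and $\operatorname{tr}Y=0$. Let $\mathcal S$ be the module of pairs $(f,G)\in E[u]\oplus U[u]$ satisfying
\begin{equation}\label{ode}
G'=YG,\qquad f^{(N)}=w(G).
\end{equation}
The initial values $(f,f',\dots,f^{(N-1)},G)|_{u=0}$ identify $\mathcal S$ with $E^N\oplus U$. Give $(f,G)$ degree $d$ when $f$ has degree $d$ and $G$ has degree $d-N$. Put
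\[
\Phi(f,G)=(u-X)G-\sum_{k=0}^{N-1}f^{(k)}Y^{N-1-k}v .
\]
On applying $\partial_u-Y$ the sum telescopes, leaving $(1+[Y,X])G-f^{(N)}v=0$. Thus $\Phi=\exp(uY)\Phi_0$, where $\Phi_0:\mathcal S\to U$ is the value at $u=0$. The map $\Phi_0$ has degree $1-N$.

We claim that $\Phi_0$ is onto. The projection $\eta$ to its cokernel satisfies $\eta X=0$ and $\eta Y^kv=0$ for all $k\geq0$. So for $k\geq1$,
\[
\eta Y^kX=\eta[Y^k,X]=\sum_{i+j=k-1}\eta Y^i(vw-1)Y^j=-k\,\eta Y^{k-1}.
\]
Descending induction from $Y^N=0$ gives $\eta=0$.

Therefore $\ker\Phi_0$ is a graded direct summand of $\mathcal S$, and it is free. By \eqref{rows}, the degrees of a homogeneous basis have generating function
\[
(1+q+\dots+q^{N-1})+q^NC_\lambda(q)-q^{N-1}C_\lambda(q)=\sum_{i=1}^Nq^{d_i}.
\]
Choose such a basis $(f_i,G_i)$, of degrees $d_i$. Extend it to a basis of $\mathcal S$ by homogeneous preimages under $\Phi_0$ of the basis of $U$. Let $T(u)$ be the $2N\times2N$ matrix whose columns are the vectors $(f,f',\dots,f^{(N-1)},G)$ for these basis elements. Written as a first order system, \eqref{ode} has trace zero. So $\det T(u)=\det T(0)$, which is a homogeneous unit of $E$ and hence lies in $\C^\times$. If $K$ is the matrix with columns $Y^{N-1}v,\dots,Yv,v$, then $\Phi=\exp(uY)\Phi_0$ says that
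\[
\begin{pmatrix}1&0\\-K&u-X\end{pmatrix}T(u)=\begin{pmatrix}\bigl(f_j^{(i-1)}\bigr)&*\\0&\exp(uY)\end{pmatrix}.
\]
Taking determinants gives $\det(u-X)\det T(0)=\Wr(f_1,\dots,f_N)$.

It remains to normalise. Modulo $E_{>0}$, each $f_i$ is a complex multiple of $u^{d_i}$ and the Wronskian is non-zero. So we may scale $f_i$ to be monic of degree $d_i$ in $u$. Subtracting homogeneous multiples of $f_{i+1},\dots,f_N$ then removes the terms in $u^{d_{i+1}},\dots,u^{d_N}$ without changing the Wronskian.
\end{proof}

\section{Generators and relations for \texorpdfstring{$A(\ul)^+$}{A+}}

Fix $\ul$, let $\lambda$ be given by \eqref{abacus}, and let $M$ and $E$ be as in Lemma~\ref{cyclic}. Let $W'=S_{n-1}\wr\Z/\ell\Z$ be the stabiliser of $x_1$, and put $e'=|W'|^{-1}\sum_{g\in W'}\varepsilon(g)g$. Then $x_1$ and $y_1$ act on $e'M$. By (F3), $e'M\cong e'He\otimes_ZE$ is a graded projective, hence free, $E$-module of rank $[W:W']=N$. We write $\ch$ for Hilbert series.

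\begin{lem}\label{series}
We have $\ch E=\ch\C[D_\lambda^\ell]$ and
\begin{equation}\label{contents}
\ch(e'M)/\ch(eM)=C_\lambda(q^{-1}).
\end{equation}
\end{lem}
\begin{proof}
The graded multiplicity of the Specht module of $\mu\vdash m$ in $\C[z_1,\dots,z_m]$ is $s_\mu(t)$; see \cite{Ste}. The $\gamma_i$-invariants of $\C[x_i]$ twisted by $\zeta^k$ are $x_i^k\C[x_i^\ell]$. So Frobenius reciprocity gives
\[
\ch(eM)=\prod_{k=0}^{\ell-1}q^{k|\lambda^k|}s_{(\lambda^k)^T}(q^\ell).
\]
This is $\ch\C[D_\lambda^\ell]$ times a power of $q$, and the first claim follows from Lemma~\ref{cyclic}.

The restriction of $\ul$ to $W'$ is the sum of the multipartitions obtained by removing one cell, and $M=\C[x_1]\otimes\C[x_2,\dots,x_n]\otimes\ul$. The formula above for $W'$, together with Lemma~\ref{kerov}, gives
\[
\frac{\ch(e'M)}{\ch(eM)}=\frac1{1-q}\sum_{k=0}^{\ell-1}q^{-k}(1-q^\ell)C_{(\lambda^k)^T}(q^\ell).
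\]
Since $C_{\mu^T}(t)=C_\mu(t^{-1})$, this equals $C_\lambda(q^{-1})$ by \eqref{quotient}.
\end{proof}

\begin{lem}\label{charpoly}
The characteristic polynomial of $x_1$ on the $E$-module $e'M$ is $\chi(u)=\prod_{i=1}^n(u^\ell-x_i^\ell)$.
\end{lem}
\begin{proof}
The module $E\cong eM$ is a graded summand of $M$, so it is free over $\C[\h]^W$. We may therefore extend scalars to $\mathbb K=\C(\h)^W$. Galois descent for $\C(\h)\otimes\ul\otimes\varepsilon$ gives
\[
\mathbb K\otimes e'M=\C(\h)^{W'}\otimes_{\mathbb K}(\mathbb K\otimes eM),
\]
with $x_1$ acting on the first factor. That factor is $\mathbb K(x_1)\cong\mathbb K[u]/(\chi)$.
\end{proof}

\begin{thm}\label{presentation}
There is an isomorphism of graded algebras $\C[D_\lambda^\ell]\to E$ which sends each $r_{s\ell}$ to a non-zero multiple of the $s$th elementary symmetric function of $x_1^\ell,\dots,x_n^\ell$. The same holds with $\lambda^T$ in place of $\lambda$. Consequently
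\[
A(\ul)^+\cong\C[D_\lambda^\ell]/I_\lambda\cong\C[D^\ell_{\lambda^T}]/I_{\lambda^T}.
\]
\end{thm}
\begin{proof}
The $N$ elements $\gamma_1^k$ and $s_{1j}^{(k)}$ represent the cosets in $W/W'$. So \eqref{relations} gives
\begin{equation}\label{rankone}
1+[y_1,x_1]=Ne\quad\text{on }e'M.
\end{equation}
Let $U=\Hom_E(e'M,eM)$, and let $X$ and $Y$ be precomposition with $x_1$ and $-y_1$. By \eqref{rankone}, $1+[Y,X]$ is $N$ times the projection onto the summand $\End_E(eM)=E$. By \eqref{contents}, the degrees of a basis of $U$ have generating function $C_\lambda(q)$. So Proposition~\ref{wronski} provides elements $f_{i,j}\in E_{h(i,j)}$. By Lemma~\ref{series}, $E$ lives in degrees divisible by $\ell$, so $f_{i,j}=0$ unless $(i,j)\in D_\lambda^\ell$.

Define $\theta:\C[D_\lambda^\ell]\to E$ by $\square_{i,j}\mapsto f_{i,j}$. Lemmas~\ref{expand} and~\ref{charpoly} show that the $\theta(r_{s\ell})$ are as claimed. The image of $\theta$ therefore contains the subring $\C[\h]^W\subset E$, which has transcendence degree $n$. A proper quotient of a polynomial ring in $n$ variables has no $n$ algebraically independent elements, so $\theta$ is injective. It is bijective because the Hilbert series agree.

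For $\lambda^T$, repeat the argument with $X=x_1$, $Y=y_1$ and $U=e'M$, shifted so that $eM$ is generated in degree $0$. The last assertion follows from Lemma~\ref{cyclic}.
\end{proof}

\section{The description of the centre}

We now assemble the main theorem, and then give the two examples announced in the introduction.

\begin{thm}\label{main}
Let $\lambda\vdash n\ell$ have trivial $\ell$-core and $\ell$-quotient $\ul$.
\begin{enumerate}
\item $A(\ul)^+\cong\C[D_\lambda^\ell]/I_\lambda$ as graded algebras.
\item With its grading reversed, $A(\ul)^-$ is isomorphic to $A(\ul)^+$ and to $A(\ul^T)^+$ as a graded algebra. It is isomorphic to $A(\ul^\star)^+$ as a graded vector space, and as a graded algebra if $\ell\leq2$.
\item The sum $\bigoplus_{\ul}A(\ul)^-\otimes A(\ul)^+$ is isomorphic to $Z(\oH)$ as a graded vector space. It is isomorphic to $\gr Z(\oH)$ as a graded algebra, for the filtration of Proposition~\ref{gr}.
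\end{enumerate}
\end{thm}
\begin{proof}
Part (1) and the first sentence of (2) follow from Theorem~\ref{presentation} and Lemma~\ref{fourier}. If $\ell\leq2$ then $\ul^\star=\ul^T$. For any $\ell$, freeness of $E$ over $\C[\h]^W$ gives $\ch A(\ul)^+=\ch\C[D_\lambda^\ell]\prod_{s=1}^n(1-q^{s\ell})$. This depends only on the multiset of hook lengths of $\ul$, which is also that of $\ul^\star$. Part (3) follows from \eqref{blocks} and Proposition~\ref{gr}. Explicitly, for any graded linear sections $A(\ul)^\pm\to A(\ul)$, multiplication $A(\ul)^-\otimes A(\ul)^+\to A(\ul)$ is bijective, since its associated graded map is.
\end{proof}

\begin{remark}
Suppose that $A(\ul)^+\cong\C[f]/(f^m)$ with $f$ homogeneous. Then the degrees of $A(\ul)$ lie between $\pm(m-1)\deg f$. Homogeneous lifts of the generators of $A(\ul)^\pm$ therefore have $m$th power zero, and $A(\ul)\cong A(\ul)^-\otimes A(\ul)^+$ as algebras. This covers the centres computed in \cite[\S9]{Hird}.
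\end{remark}

\begin{example}\label{ex1}
We show that for $W=S_6$ the algebras $Z(\oH)$ and $\bigoplus A(\lambda)^-\otimes A(\lambda)^+$ are not isomorphic, even if gradings are ignored. Each has exactly one local factor of dimension $16^2$, labelled by $\lambda=(3,2,1)$, so it suffices to compare these factors. For a local algebra with maximal ideal $\n$, consider its space of quadratic relations
\[
\ker\bigl(S^2(\n/\n^2)\to\n^2/\n^3\bigr).
\]
The hook lengths of $\lambda$ are $1,1,1,3,3,5$. So $r_1,r_3,r_5$ have non-zero linear terms, and each of $A(\lambda)^\pm$ has embedding dimension three. The quadratic relations of $A(\lambda)^-\otimes A(\lambda)^+$ are therefore spanned by quadrics of rank at most $3$. We prove that those of $A(\lambda)$ are not.

Put $p_k=\sum x_i^k$ and $q_k=\sum y_i^k$. The algebra $Z$ has a Poisson bracket of degree $0$, for which the $p_k$ commute with one another, as do the $q_k$ \cite{EG}. The bracket is symplectic since $Z$ is regular \cite[Theorem 7.8]{BrG}. The derivations $\{p_2,-\}$ and $\{q_2,-\}$ are the raising and lowering operators of an $\mathfrak{sl}_2$-action whose weights are the degrees \cite{BG}.

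Let $\m\subset Z$ annihilate $L(\lambda)$, and put $V=\m/\m^2$. This is a symplectic space of dimension $12$ mapping onto $E_{>0}/E_{>0}^2$. By Theorem~\ref{presentation} its degrees are $1,1,1,3,3,5$ and their negatives. These are odd, so $p_k,q_k\in\m^2$ for $k=2,4,6$. In particular $\mathfrak{sl}_2$ acts on $V$, preserving the form. The weights show that $V$ is the sum of the irreducible modules of highest weights $5$, $3$ and $1$, which are mutually orthogonal by Schur's lemma. Choose weight bases $(a_i)$, $(b_i)$, $(c_i)$ for them, indexed by degree.

Under $\m^2/\m^3=S^2V\cong\mathfrak{sp}(V)$, the class of $p_2$ is the raising operator. This preserves each summand and kills only its highest weight line. Hence
\[
p_2\equiv{*}\,a_5a_{-3}+{*}\,a_3a_{-1}+{*}\,a_1^2+{*}\,b_3b_{-1}+{*}\,b_1^2+{*}\,c_1^2\pmod{\m^3},
\]
where each $*$ is a non-zero scalar. The same holds for $q_2$ with all indices negated.

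For $k=1,3,5$, the image of $p_k$ in $E_{>0}/E_{>0}^2$ is a non-zero multiple of that of $r_k$. So $p_1,p_3,p_5$ are non-zero in $V$. They Poisson commute with $p_2$, so they are multiples of $c_1,b_3,a_5$. By Lemma~\ref{fourier}, $\phi$ preserves $\m$, so $q_1,q_3,q_5$ are likewise non-zero multiples of $c_{-1},b_{-3},a_{-5}$. The quotient of $Z_\m$ by these six elements is a regular local ring with parameters $a_{\pm3},a_{\pm1},b_{\pm1}$. Its quotient by $p_2,p_4,p_6,q_2,q_4,q_6$ is $A(\lambda)$. So the quadratic relations of $A(\lambda)$ are spanned by
\[
P={*}\,a_1^2+{*}\,b_1^2+{*}\,a_3a_{-1},\qquad Q={*}\,a_{-1}^2+{*}\,b_{-1}^2+{*}\,a_{-3}a_1,
\]
and by quadrics of degrees $\pm4$ and $\pm6$. Those of degrees $4,6$ lie in $a_3\cdot\operatorname{span}(a_1,b_1,a_3)$, and those of degrees $-4,-6$ are divisible by $a_{-3}$.

Take a quadratic relation in which $P$ has non-zero coefficient. If $Q$ does too, setting $a_3=a_{-3}=0$ leaves a quadric of rank $4$. Otherwise, setting $a_{-3}=0$ leaves ${*}\,a_1^2+{*}\,b_1^2+a_3({*}\,a_{-1}+z)$ with $z\in\operatorname{span}(a_1,b_1,a_3)$, which again has rank $4$. Hence $P$ is not in the span of the relations of rank at most $3$.
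\end{example}

\begin{example}\label{ex2}
Let $\ell=3$, $n=5$ and $\ul=((1,1),(1,1,1),\emptyset)$. Then $\ul^\star=((3),\emptyset,(2))$ and $\ul^T=(\emptyset,(3),(2))$. We show that $A(\ul^\star)^+$ and $A(\ul^T)^+$ are not isomorphic as graded algebras. By Lemma~\ref{fourier}, the second of these is $A(\ul)^-$ with its grading reversed.

Suppose that $(3)$ is in position $k$ and $(2)$ in position $k'$. In Lemma~\ref{expand}, only two of the polynomials involve variables. They are $\sum_{i=0}^3\alpha_iu^{k+21-3i}$ and $\sum_{j=0}^2\beta_ju^{k'+18-3j}$, with $\alpha_0=\beta_0=1$. The Vandermonde factors involving the other rows are non-zero, and each depends on at most one of $i,j$. After rescaling the variables, the relations become
\[
\sum_{i+j=s}(\sigma-3i+3j)\alpha_i\beta_j=0\qquad(1\leq s\leq5),\qquad\sigma=3+k-k'.
\]
Here $\sigma=1$ for $\ul^\star$ and $\sigma=2$ for $\ul^T$. Write $x=\beta_1$ and $y=\beta_2$. The first three relations give
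\begin{align*}
\sigma=1:&\qquad\alpha_1=2x,\quad5\alpha_2=2x^2+7y,\quad20\alpha_3=-x(2x^2-13y),\\
\sigma=2:&\qquad\alpha_1=5x,\quad2\alpha_2=5x^2+4y,\quad14\alpha_3=-x(5x^2-46y).
\end{align*}
In both cases the fourth relation is a multiple of $J=10x^4-57x^2y+28y^2$. Modulo $xJ$, the fifth is a multiple of
\[
x^3(26x^2-137y)\quad(\sigma=1),\qquad x^3(230x^2-1241y)\quad(\sigma=2).
\]
Up to scalars, these are the only relations of their degree that are divisible by $x^3$.

A graded isomorphism would lift to a graded automorphism of $\C[x,y]$. This rescales $x$ and acts on $z=y/x^2$ by an affine map. It preserves $J$ up to a scalar, so it permutes the two distinct roots of $28z^2-57z+10$. The affine map is therefore $z\mapsto z$ or $z\mapsto57/28-z$. It must also match $26/137$ with $230/1241$, and neither map does.
\end{example}

\end{document}
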